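\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{proposition}[theo]{Proposition}
\newtheorem{corollary}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theo]{Definition}
\newtheorem{remark}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\SR}{\mathcal{SR}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\ol}{\overline}

\begin{document}

\title[Existence of the $*$-logarithm]{On the existence of a logarithm of
quaternionic functions: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of Gentili, Prezelj and Vlacci gives conditions under which a
nonvanishing slice--regular function $g$ on a basic domain has a $*$-logarithm
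in its vectorial class. We give a short, self-contained proof of the whole
theorem. If the class has no zeroes, the problem splits locally into at most
two complex logarithms, and monodromy solves it. If the class has zeroes, the
hypotheses say that the segment from $1$ to $g/\sqrt{g^s}$ consists of
nonvanishing functions, and an integral along this segment gives the
logarithm. No inverse of a trigonometric function is needed.
\end{abstract}

\maketitle

\section{Introduction}

Write $\HH$ for the quaternions and $\bS=\{q\in\HH: q^2=-1\}$ for their
imaginary units. The slice--regular functions \cite{GS,GP} on an axially
symmetric domain $\Omega\subseteq\HH$ form an algebra $\SR(\Omega)$ under the
$*$-product. The exponential of this algebra,
\[
\exp_*f=\sum_{n\ge0}\frac{f^{*n}}{n!},
\]
was introduced in \cite{CSS} and studied in \cite{AdF}. A \emph{$*$-logarithm}
of $g$ is a solution $f\in\SR(\Omega)$ of $\exp_*f=g$.

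Unlike a holomorphic function on a disc, a nonvanishing slice--regular function
on a ball may have no logarithm \cite{AdF1,GPV}. Decompose $g=g_0+g_v$ into its
scalar and vectorial parts. The difficulty lies in the zeroes of $g_v$ that
cannot be removed by dividing by a slice--preserving function. They form the
zero set $Z(\omega)$ of the \emph{vectorial class} $\omega$ of $g$. We denote
by $\bS Z(\omega)$ the union of the spheres $x+\bS y$ that meet $Z(\omega)$,
and by $g^s$ the symmetrization of $g$. All definitions are recalled in
Sections~\ref{prelim} and~\ref{classes}.

The purpose of this paper is to give a simpler proof of the following result,
which is Theorem~1.1 of Gentili, Prezelj and Vlacci \cite{GPV}.

\begin{theo}\label{main}
Let $\omega$ be a vectorial class on a basic domain $\Omega$, and suppose that
$g\in\SR_\omega(\Omega)$ has no zeroes.
\begin{enumerate}
\item[$(a)$] For $\omega=[0]$, the function $g$ has a $*$-logarithm in
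$\SR_{[0]}(\Omega)=\SR_\R(\Omega)$ if and only if
$g(\Omega\cap\R)\subset(0,+\infty)$.
\item[$(b)$] For $\omega\ne[0]$, the function $g$ has a $*$-logarithm in
$\SR_\omega(\Omega)$ whenever $Z(\omega)=\varnothing$ or
$\bS Z(\omega)=\Omega$.
\item[$(c)$] For $\omega\ne[0]$ with $Z(\omega)$ discrete, the function $g$ has
a $*$-logarithm in $\SR_\omega(\Omega)$ whenever a square root
$\sqrt{g^s}\in\SR_\R(\Omega)$ satisfies
\begin{equation}\label{positive}
\sqrt{g^s}\,(\Omega\cap\R)\subset(0,+\infty)
\end{equation}
and
\begin{equation}\label{slit}
\frac{g_0}{\sqrt{g^s}}(\Omega)\subset\HH\setminus(-\infty,-1].
\end{equation}
\end{enumerate}
\end{theo}

The proof in \cite{GPV} inverts the formula
\[
\exp_*f=\exp(f_0)\bigl(\mu(f_v^s)+\nu(f_v^s)f_v\bigr),\qquad
\mu(z^2)=\cos z,\quad \nu(z^2)=\frac{\sin z}{z},
\]
in four separate cases. It uses global square roots of $g^s$ and $g_v^s$, a
global normalized representative of $\omega$, a lift through the covering
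$z\mapsto(\cos z,\sin z)$ of a conic, and a study of the branches of
$\mu^{-1}$. Altavilla and de Fabritiis \cite{AdF1} independently obtained
closely related results, also by means of square roots, a cosine--sine problem
and the inverse of $\mu$.

We use none of these tools. We regard $\omega$ as a family of commutative
algebras $\cA_z$ of complex dimension at most two, and we make two
observations.

First, if $Z(\omega)=\varnothing$, then $\cA_z$ is $\C$ or $\C\times\C$, and
its exponential acts coordinatewise. One application of the monodromy theorem
then proves both $(a)$ and the first half of $(b)$. The two statements differ
only at a real point, where we need a logarithm in $\R$ for $(a)$ and in a copy
of $\C$ for $(b)$.

Second, for $u=g/\sqrt{g^s}$ we have
\[
(1-t+tu)^s=(1-2t)^2+2t(1-t)(1+u_0).
\]
Hence \eqref{slit} says precisely that no function on the segment from $1$ to
$u$ has a zero. Integrating the logarithmic derivative along the segment
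proves $(c)$, and the zeroes of $g_v$ need no attention at all. The second half
of $(b)$ is the degenerate case $u_0=1$.

Both observations have antecedents. Altavilla and Mongodi \cite{AM} proved that
the exponential of the complexified quaternions is a covering away from two
quadrics, and obtained $*$-logarithms by lifting when $g_v$ has no zeroes. Our
first observation adapts their idea. By lifting inside $\cA_z$ we can allow
real and spherical zeroes of $g_v$, and also $g_v\equiv0$. The integral along a
segment is the classical formula for the principal logarithm of a matrix
\cite{R}, \cite[Theorem~11.1]{H}. For real $2\times2$ matrices, the analogues
of \eqref{slit} and of formula \eqref{closed} below can be found in
\cite[Lemma~2.14]{L}. Paths of invertible elements in a commutative subalgebra
are also a standard way to produce logarithms in Banach algebras; see
\cite{MR}. What we add is that these devices give all of Theorem~\ref{main}.
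Apart from the definitions, the proof relies only on elementary complex
analysis and on the triviality of coverings of a simply connected plane domain.

\section{Preliminary results}\label{prelim}

We use the language of stem functions \cite{GP}. Let $\HH_\C=\HH+\iota\HH$,
where $\iota$ is central and $\iota^2=-1$, and put $\C=\R+\iota\R$. The
conjugation $\ol{\alpha+\iota\beta}=\alpha-\iota\beta$, for
$\alpha,\beta\in\HH$, is an automorphism of the real algebra $\HH_\C$, and its
fixed set is $\HH$. For $Y=Y_0+Y_1i+Y_2j+Y_3k$ with $Y_0,\dots,Y_3\in\C$, set
\[
Y_v=Y-Y_0,\qquad Y^c=Y_0-Y_v,\qquad Y^s=YY^c=Y_0^2+Y_1^2+Y_2^2+Y_3^2 .
\]
Then $Y_v^2=-Y_v^s$. If $Y^s\ne0$, then $Y$ has the inverse $Y^c/Y^s$.

For $z=x+\iota y\in\C$ let $\bS_z=x+\bS y$. A domain $\Omega\subseteq\HH$ is
\emph{axially symmetric} if it is a union of sets $\bS_z$, and we then put
$D=\{z\in\C:\bS_z\subset\Omega\}$. If $\Omega$ meets $\R$, then $D$ is
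connected. Otherwise $D$ has two components, exchanged by conjugation, and we
call the upper one $D_+$. The domain $\Omega$ is \emph{basic} if every
component of $D$ is simply connected.

\begin{definition}
A \emph{stem function} is a map $F\colon D\to\HH_\C$ with
$F(\bar z)=\ol{F(z)}$. It induces a function $f\colon\Omega\to\HH$ by
\[
f(x+Iy)=\alpha+I\beta,\qquad\text{where } I\in\bS \text{ and }
F(x+\iota y)=\alpha+\iota\beta .
\]
We call $f$ \emph{slice--regular}, and write $f\in\SR(\Omega)$, if $F$ is
holomorphic. Such an $f$ is \emph{slice--preserving}, written
$f\in\SR_\R(\Omega)$, if $F=F_0$, and \emph{vectorial} if $F=F_v$.
\end{definition}

A capital letter will always denote the stem function of the corresponding
lower-case function. The functions $f*g$, $f_0$, $f_v$, $f^s$ and $\exp_*f$ are
those induced by $FG$, $F_0$, $F_v$, $F^s$ and $e^F$. At a real point,
$F(x)=f(x)\in\HH$. If $f$ is slice--preserving, then $f(x+Iy)$ is the image of
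$F(x+\iota y)$ under the isomorphism $\C\to\R+I\R$, $\iota\mapsto I$. In
particular $f$ and $F$ then take the same real values.

Clearly $f$ vanishes on all of $\bS_z$ if and only if $F(z)=0$. Moreover,
\begin{equation}\label{zeroes}
f \text{ has a zero on } \bS_z \iff F^s(z)=0 .
\end{equation}
Indeed,
$(\alpha+\iota\beta)^s=|\alpha|^2-|\beta|^2+2\iota\langle\alpha,\beta\rangle$
vanishes exactly when $\alpha$ and $\beta$ are orthogonal and of equal length,
that is, when $\alpha+I\beta=0$ for some $I\in\bS$.

\section{Vectorial classes}\label{classes}

The notions in this section come from \cite{GPV}. Two vectorial functions
$v,w$ on an axially symmetric domain are \emph{linearly dependent} if $av+bw=0$
for some slice--preserving $a,b$, not both identically zero. A vectorial
function $w$ is \emph{minimal} if it has no real or spherical zeroes, that is,
if $W$ has no zeroes. Any $w\not\equiv0$ can be made minimal near a given
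$\bS_{z_0}$: divide $W$ by a power of $z-z_0$ if $z_0$ is real, and by a power
of $(z-z_0)(z-\bar z_0)$ otherwise. We therefore use minimal representatives
only.

\begin{definition}
A \emph{vectorial class} $\omega\ne[0]$ on $\Omega$ is given by minimal
vectorial functions $w$, its \emph{representatives}, whose axially symmetric
domains cover $\Omega$ and which are pairwise linearly dependent on each
component of an overlap. The set $Z(\omega)$ is the union of their zero sets.
The set $\SR_\omega(\Omega)$ consists of those $f\in\SR(\Omega)$ for which
$f_v$ and $w$ are linearly dependent for every representative $w$. For the
class $[0]$ one puts $Z([0])=\varnothing$ and
$\SR_{[0]}(\Omega)=\SR_\R(\Omega)$.
\end{definition}

Linear dependence turns out to be a pointwise condition.

\begin{lemma}\label{pointwise}
If $v$ is vectorial and $w$ is minimal, then $v$ and $w$ are linearly dependent
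if and only if $V(z)\in\C\,W(z)$ for every $z$.
\end{lemma}

\begin{proof}
Suppose that $AV+BW=0$ is a nontrivial relation. As $W$ has no zeroes,
$A\not\equiv0$, so the zeroes of the stem function $A$ are isolated. Away from
them $V(z)\in\C\,W(z)$, and by continuity this holds everywhere. Conversely, if
$V(z)=B(z)W(z)$ for all $z$, then $B$ is locally a quotient of corresponding
coordinates of $V$ and $W$. It is therefore a holomorphic stem function.
\end{proof}

For $z\in D$ define
\[
\cA_z=\C+\C\,W(z)\quad\text{if }\omega\ne[0],\qquad\qquad
\cA_z=\C\quad\text{if }\omega=[0],
\]
where $w$ is a representative defined on $\bS_z$. By the lemma, $\cA_z$ does
not depend on $w$, and
\begin{equation}\label{membership}
f\in\SR_\omega(\Omega)\iff F(z)\in\cA_z\ \text{ for all } z\in D .
\end{equation}
Since $W^2=-W^s$ is a scalar, $\cA_z$ is a commutative subalgebra of $\HH_\C$.
It is stable under $Y\mapsto Y^c$, and $\cA_{\bar z}=\ol{\cA_z}$.

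Let $\omega\ne[0]$. By \eqref{zeroes}, $\bS_z$ meets $Z(\omega)$ if and only if
$W^s(z)=0$. At a real point $x$, the value $W(x)$ is a nonzero imaginary
quaternion. Hence $Z(\omega)$ has no real points, and
$\cA_x\cap\HH=\R+\R\,W(x)$ is a field isomorphic to $\C$.

\section{Two constructions of $\log_*$}\label{constructions}

By \eqref{membership}, a $*$-logarithm of $g$ in $\SR_\omega(\Omega)$ is the
same as a holomorphic stem function whose graph lies in
\[
X=\{(z,Y): z\in D,\ Y\in\cA_z,\ e^Y=G(z)\}.
\]

\subsection{Case 1: the class has no zeroes}

This case includes $\omega=[0]$.

\begin{proposition}\label{monodromy}
Let $\Omega$ be basic, let $Z(\omega)=\varnothing$, and let
$g\in\SR_\omega(\Omega)$ have no zeroes. If $\Omega$ meets $\R$, assume that
$g(x)=e^{\ell}$ for some $x\in\Omega\cap\R$ and some $\ell\in\cA_x\cap\HH$.
Then $g$ has a $*$-logarithm in $\SR_\omega(\Omega)$.
\end{proposition}

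\begin{proof}
By \eqref{zeroes}, every $G(z)$ is invertible. We claim that the projection
$X\to D$ is a covering with holomorphic local sections. For $\omega=[0]$ the
sheets are just the local branches of the complex logarithm of $G$. For
$\omega\ne[0]$, work on a small disc in $D$. There $W^s$ has no zeroes, so we
can choose a holomorphic square root of $-W^s$ and put
\[
P_\pm=\frac12\Bigl(1\pm\frac{W}{\sqrt{-W^s}}\Bigr).
\]
These holomorphic functions give a basis of each $\cA_z$, and they satisfy
$P_\pm^2=P_\pm$, $P_+P_-=0$ and $P_++P_-=1$. In this basis multiplication, and
hence the exponential, acts coordinatewise. Write
$G=\lambda_+P_++\lambda_-P_-$. The coordinates $\lambda_\pm$ are holomorphic,
and they have no zeroes because $G$ is invertible. Fix branches of
$\log\lambda_\pm$ on the disc. Over the disc, $X$ then consists of the sheets
\[
Y=(\log\lambda_++2\pi\iota m)P_++(\log\lambda_-+2\pi\iota n)P_-,
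\qquad m,n\in\Z,
\]
which proves the claim.

The components of $D$ are simply connected. So each point of $X$ lies on
exactly one continuous section over the corresponding component, and this
section is holomorphic. Also, $X$ is invariant under
$(z,Y)\mapsto(\bar z,\ol Y)$.

If $\Omega$ meets $\R$, let $F$ be the section through $(x,\ell)$. Then
$z\mapsto\ol{F(\bar z)}$ is a section through the same point, so it equals $F$.
If $\Omega$ does not meet $\R$, take any section $F$ over $D_+$ and extend it
by $F(\bar z)=\ol{F(z)}$. In both cases $F$ is a holomorphic stem function with
graph in $X$.
\end{proof}

\subsection{Case 2: the function is joined to $1$ by a segment}

Here $\Omega$ is any axially symmetric domain and $\omega$ is any vectorial
class on it.

\begin{proposition}\label{segment}
Let $u\in\SR_\omega(\Omega)$ satisfy $u^s=1$ and
$u_0(\Omega)\subset\HH\setminus(-\infty,-1]$. Then $u$ has a $*$-logarithm in
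$\SR_\omega(\Omega)$.
\end{proposition}

\begin{proof}
Fix $z\in D$, write $U=U(z)$, and let $\Gamma(t)=1-t+tU\in\cA_z$ for
$0\le t\le1$. Since $U^s=1$,
\[
\Gamma(t)^s=(1-t)^2+2t(1-t)U_0+t^2=(1-2t)^2+2t(1-t)(1+U_0).
\]
This equals $1$ for $t=0$ and $t=1$. For $0<t<1$ it can vanish only if $1+U_0$
is real and nonpositive, which is excluded. So $\Gamma(t)$ has the inverse
$\Gamma(t)^c/\Gamma(t)^s\in\cA_z$, and we may define
\[
\Lambda(t)=\int_0^t\Gamma'(\tau)\,\Gamma(\tau)^{-1}\,d\tau\in\cA_z .
\]
As $\cA_z$ is commutative,
$(\Gamma e^{-\Lambda})'=(\Gamma'-\Gamma\Lambda')e^{-\Lambda}=0$. Comparing
$t=0$ with $t=1$ gives $e^{\Lambda(1)}=U$. Now let $z$ vary in
\begin{equation}\label{integral}
\Lambda(1)=\int_0^1\bigl(U(z)-1\bigr)\bigl(1-t+tU(z)\bigr)^{-1}\,dt .
\end{equation}
The integrand is continuous in $(t,z)$, and for each $t$ it is a holomorphic
stem function. Hence the integral is a holomorphic stem function, and it
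induces the required $*$-logarithm.
\end{proof}

\section{Proof of Theorem \ref{main} and some consequences}

\subsection{Proof of Theorem \ref{main}}

\subsubsection{Proof of $(a)$}
If $g=\exp_*f$ with $f\in\SR_\R(\Omega)$, then $f(x)$ is real for
$x\in\Omega\cap\R$, so $g(x)=e^{f(x)}>0$. Conversely, a positive number has a
real logarithm, so Proposition~\ref{monodromy} applies.

\subsubsection{Proof of $(b)$}
Let $Z(\omega)=\varnothing$. For $x\in\Omega\cap\R$, the value $g(x)$ is a
nonzero element of $\cA_x\cap\HH\cong\C$, and so has a logarithm in that field.
Again Proposition~\ref{monodromy} applies.

Let $\bS Z(\omega)=\Omega$. Then $\Omega$ has no real points, and $W^s\equiv0$
for every representative. Thus $G_v^2=0$, and $G_0^2=G^s$ has no zeroes. By
$(a)$, $g_0=\exp_*h$ for some $h\in\SR_\R(\Omega)$. The stem function
$F=H+G_v/G_0$ has $F(z)\in\cA_z$ and $e^F=G_0(1+G_v/G_0)=G$.

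\subsubsection{Proof of $(c)$}
The function $\sqrt{g^s}$ has no zeroes, by \eqref{zeroes}. So \eqref{positive}
and $(a)$ give $h\in\SR_\R(\Omega)$ with $\exp_*h=\sqrt{g^s}$. The function
$u=(\sqrt{g^s})^{-1}g$ lies in $\SR_\omega(\Omega)$ and has $u^s=1$. By
\eqref{slit} and Proposition~\ref{segment}, $u=\exp_*f$ for some
$f\in\SR_\omega(\Omega)$. As $H$ is central, $e^{H+F}=e^HU=G$. Thus
$h+f\in\SR_\omega(\Omega)$ is a $*$-logarithm of $g$. \qed

\begin{remark}
The proof of $(c)$ does not use the discreteness of $Z(\omega)$, and it yields
a closed formula. The integrand of \eqref{integral} equals
\[
\frac{(1-2t)(U_0-1)+U_v}{(1-t)^2+2t(1-t)U_0+t^2}.
\]
Its scalar part changes sign under $t\mapsto1-t$, so that part integrates to
zero. Therefore
\begin{equation}\label{closed}
\log_*g=h+\left(\int_0^1
\frac{dt}{\bigl((1-t)^2+t^2\bigr)\sqrt{g^s}+2t(1-t)g_0}\right)g_v .
\end{equation}
When $\bS Z(\omega)=\Omega$ we may take $\sqrt{g^s}=g_0$, and \eqref{closed}
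becomes the solution $h+g_0^{-1}g_v$ found in $(b)$.
\end{remark}

\subsection{Classes with a single zero}

The two constructions together also recover the existence assertion in the
second main result of \cite{GPV}. We do not discuss the formula that
accompanies it there.

\begin{corollary}
Let $\Omega$ be a basic domain without real points, and let $Z(\omega)$ be a
single point. Then every $g\in\SR_\omega(\Omega)$ without zeroes has a
$*$-logarithm in $\SR_\omega(\Omega)$.
\end{corollary}

\begin{proof}
Let $z_0\in D_+$ be the point with $Z(\omega)\subset\bS_{z_0}$. Then
$G^s(z_0)=G_0(z_0)^2$. So on a small disc $\Delta$ centred at $z_0$ there is a
holomorphic square root of $G^s$ for which $G_0/\sqrt{G^s}$ has positive real
part. Extend this root by reflection and apply $(c)$ on the basic domain
$\bigcup_{z\in\Delta}\bS_z$. This gives a holomorphic section of $X$ over
$\Delta$.

By the proof of Proposition~\ref{monodromy}, $X$ is a covering over
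$D_+\setminus\{z_0\}$. The fundamental group of this domain is generated by a
loop in $\Delta\setminus\{z_0\}$, along which our section is single-valued.
Hence the section continues holomorphically to all of $D_+$, and we extend it
to $D$ by reflection.
\end{proof}

\end{document}
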